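\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A min-max characterization of all conformal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify every conformal Laplace eigenvalue of a closed manifold of dimension $n\geq 2$ with a min-max value of the $n$-energy of maps into spheres. Such a description was known for the first two eigenvalues of surfaces. As an application, we show that the first conformal eigenvalue controls all the others.
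\end{abstract}

\maketitle

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$, with Laplace spectrum $0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots$. Its conformal eigenvalues \cite{CES} are the numbers
$$\Lambda_k=\Lambda_k(M,[g])=\sup_{\tilde g\in[g]}\lambda_k(\tilde g)\Vol(M,\tilde g)^{\frac2n}.$$
They are finite, by Li--Yau \cite{LY} and El Soufi--Ilias \cite{EI} for $k=1$ and by Korevaar \cite{Kor} in general. They are related to another conformally invariant quantity, the $n$-energy
$$E(\Phi)=\int_M|d\Phi|^n\,dv_g$$
of a map $\Phi:M\to\Sp^{N-1}\subset\R^N$. Indeed, suppose that the coordinates of $\Phi$ are orthogonal in $L^2(\tilde g)$ to the first $k$ eigenfunctions $\varphi_0,\dots,\varphi_{k-1}$ of $\tilde g$. Using them as test functions, summing, and applying H\"older's inequality, one gets
\begin{equation}\label{hersch}
\lambda_k(\tilde g)\Vol(M,\tilde g)^{\frac2n}\leq E(\Phi)^{\frac2n}.
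\end{equation}

To bound $\Lambda_k$ by \eqref{hersch}, one needs a family of maps in which the $kN$ orthogonality conditions can be solved for every $\tilde g$. For $k=1$, Hersch \cite{He} and then \cite{LY,EI} used orbits of the M\"obius group. For $k=2$, Nadirashvili \cite{Na} added a folding across spherical caps, a method developed in \cite{GNP,Pe1,Kim} and recently applied to tori in \cite{Pi}. The exact values known for all $k$, on $\Sp^2$ \cite{KNPP} and on $\mathbb{RP}^2$ \cite{Ka}, were found in another way, through the structure of harmonic spheres.

Karpukhin and Stern \cite{KS1} discovered that, on surfaces and for $k=1,2$, the topological method loses nothing: $\Lambda_1$ and $\Lambda_2$ are min-max values of the energy over families modelled on those of Hersch and Nadirashvili. In \cite{KS2} they treated the Dirichlet energy in dimensions $3\leq n\leq5$, which corresponds to a first eigenvalue problem that is not conformally invariant. As far as we know, it has remained open whether $\Lambda_k$ has such a description when $k\geq3$, or for any $k$ when $n\geq3$.

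There are three obstacles. First, for $k\geq 3$ there is no model family to imitate. Second, the identification in \cite{KS1} uses a bound on the dimension of the sphere that a harmonic map actually spans, and the proof of this bound is two-dimensional. Third, when $n\geq3$ a critical point of a penalized $n$-energy does not define a conformal metric. It defines two weights, one for each side of the eigenvalue equation.

\medskip

We solve the problem for all $k$ and $n$. Give $W^{1,n}(M,\Sp^{N-1})$ the topology of $L^2(M,\R^N)$, which allows families to pass through bubbling. A compact set $\mathcal A=-\mathcal A$ of this space has \emph{genus greater than $p$} if every odd continuous map $\mathcal A\to\R^p$ has a zero. The \emph{widths} of the $n$-energy are
$$W_p(N)=\inf\Big\{\sup_{\Phi\in\mathcal A}E(\Phi)\ ;\ \mathcal A\subset W^{1,n}(M,\Sp^{N-1})\text{ has genus greater than }p\Big\}.$$
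They form a nonlinear spectrum in the sense of Gromov \cite{Gr}.

\begin{theo}\label{main}
Let $(M,g)$ be closed and connected, of dimension $n\geq2$. Let $k\geq1$ and $0<\delta<1$. If the integers $N$ and $p$ satisfy
\begin{equation}\label{range}
kN\leq p<(k+1)\Big(N-\frac{60n}{\delta}\Big),
\end{equation}
then
$$\Lambda_k\leq W_p(N)^{\frac2n}\leq\frac{\Lambda_k}{1-\delta}.$$
In particular,
$$\Lambda_k=\inf_{N}W_{kN}(N)^{\frac2n}=\lim_{N\to\infty}W_{kN}(N)^{\frac2n},$$
and for every real $t\geq1$ we have $W_{\lfloor tN\rfloor}(N)^{\frac2n}\to\Lambda_{\lfloor t\rfloor}$ as $N\to\infty$.
\end{theo}

Thus the rescaled widths converge to a staircase whose steps are the conformal eigenvalues. For instance, by \cite{KNPP,Ka}, the limit of $W_{\lfloor tN\rfloor}(N)$ is $8\pi\lfloor t\rfloor$ on $\Sp^2$ and $4\pi(2\lfloor t\rfloor+1)$ on $\mathbb{RP}^2$. The relative error in Theorem \ref{main} does not depend on the manifold or on the conformal class. In their two cases, Karpukhin and Stern also prove that the limit of their min-max values is reached for a finite $N$. We do not claim this here.

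Theorem \ref{main} has a max-min counterpart. It is a conformally invariant Courant--Fischer formula, in which no supremum over metrics appears.

\begin{theo}\label{maxmin}
For every $k\geq1$,
$$\Lambda_k^{\frac n2}=\sup_{\psi_1,\dots,\psi_k\in L^2(M)}\ \inf\Big\{E(\Phi)\ ;\ N\geq1,\ \Phi\in W^{1,n}(M,\Sp^{N-1}),\ \int_M\psi_j\Phi\,dv_g=0\ \ \forall j\Big\}.$$
\end{theo}

So a bound on $\Lambda_k$ produces maps of controlled energy. These maps can be used to cut the manifold, which leads to a universal inequality.

\begin{theo}\label{universal}
There is a constant $C_n$, depending only on $n\geq2$, such that for every closed connected $(M^n,g)$ and every $k\geq1$,
$$\Lambda_k(M,[g])\leq C_n\,k^{\frac2n}\,\Lambda_1(M,[g]).$$
\end{theo}

The power of $k$ is optimal by Weyl's law. Theorem \ref{universal} says that the best constant in Korevaar's inequality is comparable to $\Lambda_1$. Since $\Lambda_1\leq nV_c^{2/n}$, where $V_c$ is the conformal volume \cite{LY,EI}, it also implies Kokarev's bound of $\Lambda_k$ by the conformal volume \cite{Kok}.

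\medskip

The main idea comes from Petrides \cite{Pe2}, who proved the existence of maximal metrics in dimension $n\geq3$ (see also \cite{Vi}). He observed that the two weights in the Rayleigh quotient of a conformal metric can be made independent without changing $\Lambda_k$. This removes the third obstacle. As in \cite{Pe2}, we deal with the second one through estimates that do not depend on the dimension of the target. The first one is avoided by constructing no family explicitly: we prove that sublevel sets of the penalized energy are highly connected.

The Ginzburg--Landau penalization, and the comparison between the Morse index of a map and the index of a scalar operator, are taken from \cite{Ka,KS1,KS2}. Averaging the second variation over projections of constant vectors is classical, see \cite{SU}. The proof of Theorem \ref{universal} adapts the recursive use of separators in graph theory \cite{LT,Fr}.

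\medskip

Section \ref{sec1} introduces the two weights and the penalized energy, and bounds the energy of critical points of low index. Section \ref{sec2} studies the sublevel sets and proves Theorems \ref{main} and \ref{maxmin}. Section \ref{sec3} proves Theorem \ref{universal}. The index estimate used in Section \ref{sec1} is established in Section \ref{sec4}. Integrals are over $M$ with respect to $dv_g$ unless stated otherwise.

\section{The variational setting}\label{sec1}

\subsection{Eigenvalues with two independent weights}

For positive continuous functions $\alpha,\beta$ on $M$, let
$$\lambda_k(\alpha,\beta)=\inf_{\substack{F\subset\mathcal C^\infty(M)\\ \dim F=k+1}}\ \max_{\varphi\in F\setminus\{0\}}\frac{\int\alpha|d\varphi|^2}{\int\beta\varphi^2}.$$
We write $\|\alpha\|$ for the norm of $\alpha$ in $L^{\frac n{n-2}}$, which is $L^\infty$ if $n=2$. The next inequality is due to Petrides \cite[Theorem 0.4]{Pe2}, who obtains it from a bubble tree analysis of maximizing sequences. We give a direct proof by solving an equation of Yamabe type with negative sign.

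\begin{prop}\label{twoweights}
For all positive continuous $\alpha,\beta$ and all $k\geq1$,
$$\lambda_k(\alpha,\beta)\int\beta\leq\Lambda_k\|\alpha\|.$$
\end{prop}

\begin{proof}
By uniform approximation we may take $\alpha,\beta$ smooth. If $n=2$, then $\lambda_k(\alpha,\beta)\leq\|\alpha\|\lambda_k(\beta g)$ and we are done. Let $n\geq3$, $q=\frac{2n}{n-2}$ and $\omega=\alpha^{\frac n{n-2}}$. Multiply $\beta$ by a constant so that $\lambda_k(\alpha,\beta)=1$. Then the form
$$Q(\varphi)=\int\alpha|d\varphi|^2-\int\beta\varphi^2$$
is negative definite on no space of smooth functions of dimension $k+1$.

The functional $I(f)=Q(f)+\frac2q\int\omega|f|^q$ is coercive and weakly lower semicontinuous on $W^{1,2}(M)$, so it has a minimizer $f$. Minimizing over constants gives
\begin{equation}\label{constants}
I(f)\leq-\frac2n\Big(\frac{\int\beta}{\|\alpha\|}\Big)^{\frac n2}<0 .
\end{equation}
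Replacing $f$ by $\min(|f|,T)$, where $\omega T^{q-2}\geq\beta$ everywhere, does not increase $I$. We may therefore assume that $f$ is bounded and nonnegative. It is not identically zero and it solves
\begin{equation}\label{yamabe}
-\dv(\alpha\nabla f)-\beta f=-\omega f^{q-1},
\end{equation}
so it is positive and smooth.

Consider the metric $\tilde g=(\alpha f^2)^{\frac2{n-2}}g$, whose volume form is $\omega f^q\,dv_g$. By \eqref{yamabe}, every smooth $\psi$ satisfies
$$Q(f\psi)=\int\alpha f^2|d\psi|^2-\int\omega f^q\psi^2=\int\big(|d\psi|_{\tilde g}^2-\psi^2\big)\,dv_{\tilde g}.$$
Hence $\lambda_k(\tilde g)\geq1$. Taking $\psi=1$ gives $I(f)=-\frac2n\Vol(M,\tilde g)$. With \eqref{constants}, we obtain $\Lambda_k\geq\Vol(M,\tilde g)^{\frac2n}\geq\int\beta\,/\|\alpha\|$.
\end{proof}

\subsection{A penalized energy}

For $\eps>0$ and $U\in W^{1,n}(M,\R^N)$, set
$$J_\eps(U)=\int\big(|dU|^2+\eps\big)^{\frac n2}+\frac n{4\eps}\int\big(1-|U|^2\big)^2 .$$
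This functional is even and of class $\mathcal C^2$. With $U$ we associate the two weights
\begin{equation}\label{weights}
\alpha=\big(|dU|^2+\eps\big)^{\frac{n-2}2},\qquad\beta=\frac{1-|U|^2}\eps .
\end{equation}
The first and second variations in a direction $Z\in W^{1,n}(M,\R^N)$ are
\begin{align}
\tfrac1nJ_\eps'(U)Z&=\int\alpha\la dU,dZ\ra-\int\beta\la U,Z\ra,\label{first}\\
\tfrac1nJ_\eps''(U)(Z,Z)&=\int\Big(\alpha|dZ|^2+(n-2)\alpha\frac{\la dU,dZ\ra^2}{|dU|^2+\eps}-\beta|Z|^2+\frac2\eps\la U,Z\ra^2\Big).\label{second}
\end{align}
The index $\ind(U)$ of a critical point is the supremum of the dimensions of the subspaces on which \eqref{second} is negative definite.

We use one regularity result, due to Uhlenbeck and Tolksdorf \cite{Uh,To}: a weak solution $U\in W^{1,n}(M,\R^N)$ of
$$-\dv\big((|dU|^2+\eps)^{\frac{n-2}2}dU\big)=G,\qquad G\in L^\infty,$$
is of class $\mathcal C^1$. No uniform estimate on it is needed.

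\begin{cl}\label{critical}
A critical point $U$ of $J_\eps$ is of class $\mathcal C^1$. Either it is a constant unit vector, or $|U|<1$ everywhere.
\end{cl}

\begin{proof}
Let $\pi$ be the nearest point projection on the closed unit ball, and take $Z=U-\pi(U)$ in \eqref{first}. Since $\pi$ is $1$-Lipschitz, $\la dU,dZ\ra\geq0$. The function $\beta\la U,Z\ra$ is negative where $|U|>1$ and zero elsewhere. Hence $|U|\leq1$ almost everywhere. The right-hand side of the equation $-\dv(\alpha\,dU)=\beta U$ is then bounded, so $U\in\mathcal C^1$.

The function $w=1-|U|^2\geq0$ satisfies, in the weak sense,
$$-\dv(\alpha\nabla w)=2\alpha|dU|^2-2\beta|U|^2\geq-\frac2\eps\,w.$$
By the strong maximum principle \cite[Theorem 8.19]{GT}, either $w>0$ or $w\equiv0$. In the second case the same equation gives $dU=0$.
\end{proof}

\subsection{Critical points of low index}

From now until the end of Section \ref{sec2}, we fix $k,\delta,N,p$ satisfying \eqref{range}, and we put
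$$L_\eps=\frac{\Lambda_k}{1-\delta}+\eps\Vol(M,g)^{\frac2n}.$$

\begin{prop}\label{lowindex}
Every critical point $U$ of $J_\eps$ with $\ind(U)\leq p$ satisfies $J_\eps(U)\leq L_\eps^{n/2}$.
\end{prop}

\begin{proof}
A constant unit vector has energy $\eps^{n/2}\Vol(M,g)\leq L_\eps^{n/2}$. Otherwise, by Claim \ref{critical}, the weights \eqref{weights} are positive and continuous. Claim \ref{index} below shows that $\lambda_k(\alpha,\beta)<1-\delta$ would imply $\ind(U)\geq(k+1)(N-60n/\delta)>p$. So $\lambda_k(\alpha,\beta)\geq1-\delta$, and Proposition \ref{twoweights} gives
\begin{equation}\label{mass}
\int\beta\leq\frac{\Lambda_k}{1-\delta}\|\alpha\|.
\end{equation}

Let $D=\int(|dU|^2+\eps)^{\frac n2}$ and $P=\frac1\eps\int(1-|U|^2)^2$. Then $J_\eps(U)=D+\frac n4P$ and $\|\alpha\|=D^{1-\frac2n}$. Taking $Z=U$ in \eqref{first} yields
$$D-\eps\int\alpha=\int\alpha|dU|^2=\int\beta|U|^2=\int\beta-P.$$
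By \eqref{mass} and H\"older's inequality, we deduce $D+P\leq L_\eps D^{1-\frac2n}$. Therefore
$$L_\eps^{\frac n2}\geq D\Big(1+\frac PD\Big)^{\frac n2}\geq D+\frac n2P\geq J_\eps(U).\qedhere$$
\end{proof}

\section{Topology of the sublevel sets}\label{sec2}

Theorems \ref{main} and \ref{maxmin} will follow from the next statement.

\begin{prop}\label{spheres}
For every $\eps>0$ and every $c>L_\eps^{n/2}$, there is an odd continuous map $\Sp^p\to W^{1,n}(M,\R^N)$ with values in $\{J_\eps\leq c\}$.
\end{prop}

In its proof $\eps$ is fixed, and we write $J=J_\eps$.

\subsection{Reduction to finite dimension}

Let $H_1\subset H_2\subset\cdots$ be finite dimensional subspaces of $\mathcal C^\infty(M,\R^N)$ whose union is dense in $W^{1,n}$. The restriction $J|_{H_m}$ is smooth and tends to $+\infty$ at infinity. If $U$ is one of its critical points, then $Z=U$ is allowed in \eqref{first}. Since $|U|^2\leq\frac12(1+|U|^4)$, we get
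\begin{equation}\label{apriori}
\int|dU|^n+\frac1{2\eps}\int|U|^4\leq\frac{\Vol(M,g)}{2\eps}.
\end{equation}

\begin{cl}\label{galerkin}
Let $c_1>L_\eps^{n/2}$. For $m$ large, every critical point of $J|_{H_m}$ in $\{J\geq c_1\}$ has index at least $p+1$ in $H_m$.
\end{cl}

\begin{proof}
Otherwise, along a subsequence, there are critical points $U_m$ of $J|_{H_m}$ with $J(U_m)\geq c_1$ and index at most $p$. By \eqref{apriori}, we may assume that $U_m\to U$ weakly in $W^{1,n}$ and strongly in $L^4$.

\medskip
\textbf{Step 1:} The convergence is strong in $W^{1,n}$.

Choose $V_m\in H_m$ with $V_m\to U$ in $W^{1,n}$, and let $A(\xi)=(|\xi|^2+\eps)^{\frac{n-2}2}\xi$. In the identity $J'(U_m)(U_m-V_m)=0$, the term without derivatives tends to zero. Moreover $A(dU_m)$ is bounded in $L^{\frac n{n-1}}$, and $\int\la A(dU),dU_m-dU\ra\to0$ by weak convergence. Hence
$$\int\la A(dU_m)-A(dU),dU_m-dU\ra\to0.$$
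The monotonicity inequality $\la A(\xi)-A(\zeta),\xi-\zeta\ra\geq c_n|\xi-\zeta|^n$ proves Step 1.

\medskip
\textbf{Step 2:} We reach a contradiction.

By Step 1 and the density of $\bigcup_m H_m$, the map $U$ is a critical point of $J$ with $J(U)\geq c_1$. By Proposition \ref{lowindex}, $J''(U)$ is negative definite on a space of dimension $p+1$. By density, this space can be taken inside some $H_{m_0}$. Since $J$ is $\mathcal C^2$, the form $J''(U_m)$ is negative definite on it for $m$ large. This contradicts the choice of $U_m$.
\end{proof}

\subsection{Connectivity and odd spheres}

Given $c>L_\eps^{n/2}$, fix $c_1\in(L_\eps^{n/2},c)$, and let $H=H_m$ with $m$ as in Claim \ref{galerkin}. By Sard's theorem, $J|_H$ has a regular value $c_2\in(c_1,c)$. Set
$$Y=\{U\in H\ ;\ J(U)\leq c_2\}.$$
This set is symmetric. It is nonempty, because a minimum point of $J|_H$ has index $0$.

\begin{cl}\label{connected}
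The set $Y$ is $(p-1)$-connected.
\end{cl}

\begin{proof}
By \eqref{apriori}, the critical points of $J|_H$ outside $Y$ form a compact subset of $\{J>c_2\}$. They have a compact neighbourhood $K\subset\{J>c_2\}$ on which the Hessian has at least $p+1$ negative eigenvalues.

After a $\mathcal C^2$-small perturbation supported in $K$, we obtain a proper function on $H$ with the same sublevel set $Y$. Its critical points outside $Y$ are nondegenerate, finite in number, and of index at least $p+1$. By Morse theory \cite[\S3]{Mi}, $H$ is obtained from $Y$, up to homotopy, by attaching cells of dimension at least $p+1$. So the pair $(H,Y)$ is $p$-connected. As $H$ is contractible, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spheres}]
There is an odd map $\Sp^0\to Y$. If $j\leq p-1$, an odd continuous map $\Sp^j\to Y$ extends to the upper hemisphere of $\Sp^{j+1}$ by Claim \ref{connected}, and then to the lower hemisphere by oddness. After $p$ steps we have an odd continuous map $\Sp^p\to Y\subset\{J\leq c\}$.
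\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bound. Let $\mathcal A$ have genus greater than $p$, where $p\geq kN$. Let $\tilde g\in[g]$, with eigenfunctions $\varphi_j$. The map
$$\Phi\mapsto\Big(\int\varphi_j\Phi\,dv_{\tilde g}\Big)_{0\leq j\leq k-1}\in\R^{kN}\subset\R^p$$
is odd and continuous, so it vanishes at some $\Phi\in\mathcal A$. By \eqref{hersch}, $\lambda_k(\tilde g)\Vol(M,\tilde g)^{\frac2n}\leq\sup_{\mathcal A}E^{\frac2n}$. Hence $\Lambda_k\leq W_p(N)^{\frac2n}$. This part only uses $p\geq kN$.

For the upper bound, let $c>(\Lambda_k/(1-\delta))^{\frac n2}$ and
$$\mathcal A=\{\Phi\in W^{1,n}(M,\Sp^{N-1})\ ;\ E(\Phi)\leq c\}.$$
This set is symmetric, and it is compact in $L^2$ by Rellich's theorem and lower semicontinuity. We show that its genus is greater than $p$.

Let $T:\mathcal A\to\R^p$ be odd and continuous. Extend it to $L^2(M,\R^N)$ by Tietze's theorem, and replace the extension by its odd part. For $\eps$ small we have $c>L_\eps^{n/2}$. Proposition \ref{spheres} and the Borsuk--Ulam theorem then give $U_\eps$ with
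$$J_\eps(U_\eps)\leq c\qquad\text{and}\qquad T(U_\eps)=0.$$
In particular $\int|dU_\eps|^n\leq c$ and $\int(1-|U_\eps|^2)^2\leq4c\eps/n$. Along a sequence $\eps\to0$, the maps $U_\eps$ converge weakly in $W^{1,n}$ and strongly in $L^2$ to some $\Phi\in\mathcal A$, and $T(\Phi)=0$. Thus $W_p(N)\leq c$, which proves the upper bound.

Finally, for $t\in[k,k+1)$ and any fixed $\delta$, the integer $p=\lfloor tN\rfloor$ satisfies \eqref{range} when $N$ is large. This gives the limits. The formula with the infimum follows because the lower bound holds for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxmin}]
Let $\psi_1,\dots,\psi_k\in L^2(M)$ and $c>\Lambda_k^{n/2}$. By Theorem \ref{main}, for $N$ large there is a set of genus greater than $kN$ on which $E\leq c$. It contains a zero of the odd map $\Phi\mapsto(\int\psi_j\Phi)_j$. So the right-hand side is at most $\Lambda_k^{n/2}$.

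Conversely, given $\tilde g\in[g]$, take $\psi_j=\varphi_{j-1}\,dv_{\tilde g}/dv_g$. By \eqref{hersch}, the corresponding infimum is at least $\lambda_k(\tilde g)^{\frac n2}\Vol(M,\tilde g)$.
\end{proof}

\section{From the first eigenvalue to the higher ones}\label{sec3}

We prove Theorem \ref{universal}. It is enough to bound $\lambda_k(g)$ for an arbitrary metric $g$ of volume $1$ in the conformal class. Let $\mu=dv_g$, $L=\Lambda_1^{n/2}$ and $\kappa=\frac1{80}$. Constants denoted by $C$ or $C_0$ depend only on $n$.

\subsection{Cutting a set in two}

\begin{cl}\label{cut}
Let $A\subset M$ be measurable with $\mu(A)>0$, and let $0<\theta<1$. There are disjoint sets $A^1,A^2\subset A$ and functions $\chi^1,\chi^2\in W^{1,n}(M,[0,1])$ such that $\chi^1\chi^2=0$, $\chi^i=1$ on $A^i$, and
$$\mu(A^i)\geq\kappa\mu(A),\qquad\mu(A^1\cup A^2)\geq(1-\theta)\mu(A),\qquad\int|d\chi^1|^n+|d\chi^2|^n\leq C\theta^{-n}L .$$
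\end{cl}

\begin{proof}
Let $\nu=\mu|_A/\mu(A)$. Theorem \ref{maxmin} with $k=1$ gives $\Phi:M\to\Sp^{N-1}$ with $\int\Phi\,d\nu=0$ and $E(\Phi)\leq2L$. The function $|\Phi(x)-\Phi(y)|^2$ is at most $4$ and has mean $2$ for $\nu\otimes\nu$. So it is at least $1$ on a set of measure at least $\frac13$.

Let $G$ be a standard Gaussian vector in $\R^N$. Put $h=\la G,\Phi\ra$ and
$$S=\nu\otimes\nu\,\{(x,y)\ ;\ |h(x)-h(y)|\geq1\}.$$
A standard real Gaussian variable exceeds $1$ in absolute value with probability greater than $\frac3{10}$. Hence $\mathbb E\,S\geq\frac1{10}$, and $S\geq\frac1{20}$ with probability at least $\frac1{20}$. Also $\mathbb E\int|dh|^n\leq CE(\Phi)$, with $C$ independent of $N$. By Markov's inequality, we can fix $G$ such that $S\geq\frac1{20}$ and $\int|dh|^n\leq CL$.

Let $t$ be a median of $h$ for $\nu$. Then $\nu\{|h-t|\geq\frac12\}\geq\frac1{40}$. Changing the sign of $h$ if necessary, we have
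$$\nu\{h\leq t\}\geq\tfrac12,\qquad\nu\{h\geq t+\tfrac12\}\geq\kappa.$$
Divide $(t,t+\frac12)$ into $\lceil1/\theta\rceil$ equal intervals. One of them, say $(s-r,s+r)$, satisfies $\nu\{|h-s|<r\}\leq\theta$, and $r\geq\theta/8$. We take $A^1=A\cap\{h\leq s-r\}$, $A^2=A\cap\{h\geq s+r\}$ and
$$\chi^1=\min\Big(1,\frac{(s-h)_+}r\Big),\qquad\chi^2=\min\Big(1,\frac{(h-s)_+}r\Big).\qedhere$$
\end{proof}

\subsection{Iteration}

Let $m=\frac1{8k}$. For $\sigma>0$ let $K_\sigma=(1-(1-\kappa)^\sigma)^{-1}$, and set $\theta_0=1/(2K_{1/(2n)})$. Starting from $M$, we cut every set $A$ with $\mu(A)>m$ by Claim \ref{cut}, using
$$\theta_A=\theta_0\Big(\frac m{\mu(A)}\Big)^{\frac1{2n}}.$$
Each piece has measure between $\kappa\mu(A)$ and $(1-\kappa)\mu(A)$, so the process stops. Let $\mathcal I$ be the family of the sets that were cut, and $\mathcal F$ the family of final pieces. The final pieces are disjoint and have measure in $(\kappa m,m]$.

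\medskip
\textbf{Step 1:} We have $\#\mathcal F\geq\frac1{2m}$ and $\sum_{A\in\mathcal I}\theta_A^{-n}\leq C/m$.

The sets of $\mathcal I$ containing a given point are nested. Their measures exceed $m$ and decrease at least by the factor $1-\kappa$ at each step. Hence $\sum_{A\in\mathcal I}(m/\mu(A))^\sigma\mathbf 1_A\leq K_\sigma$, and by integration
$$\sum_{A\in\mathcal I}\mu(A)\Big(\frac m{\mu(A)}\Big)^\sigma\leq K_\sigma .$$
With $\sigma=\frac1{2n}$, the total measure discarded is at most $\sum_A\theta_A\mu(A)\leq\frac12$. This proves the first bound. With $\sigma=\frac12$, we get
$$\sum_{A\in\mathcal I}\theta_A^{-n}=\frac{\theta_0^{-n}}m\sum_{A\in\mathcal I}\mu(A)\Big(\frac m{\mu(A)}\Big)^{\frac12}\leq\frac Cm .$$

\medskip
\textbf{Step 2:} We construct $k+1$ test functions.

For $B\in\mathcal F$, let $\eta_B$ be the minimum of the functions $\chi_A^i$ over all $A\in\mathcal I$ and $i\in\{1,2\}$ such that $B\subset A^i$. Then $\eta_B=1$ on $B$, and $\eta_B\eta_{B'}=0$ for $B\neq B'$. At almost every point, at most one of the $d\eta_B$ is nonzero, and it equals one of the $d\chi_A^i$. By Step 1,
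$$\sum_{B\in\mathcal F}\int|d\eta_B|^n\leq\frac{C_0L}m,\qquad\sum_{B\in\mathcal F}\mu\{\eta_B>0\}\leq1 .$$
At most $\frac1{8m}$ pieces have $\int|d\eta_B|^n>8C_0L$, and at most $\frac1{8m}$ have $\mu\{\eta_B>0\}>8m$. At least $\frac1{4m}=2k\geq k+1$ pieces remain. For each of them, H\"older's inequality gives
$$\frac{\int|d\eta_B|^2}{\int\eta_B^2}\leq\frac{(8C_0L)^{\frac2n}(8m)^{1-\frac2n}}{\kappa m}\leq C\Lambda_1k^{\frac2n}.$$
These functions are orthogonal both in $L^2$ and for the Dirichlet form. Hence $\lambda_k(g)\leq C\Lambda_1k^{\frac2n}$, and Theorem \ref{universal} is proved.\qed

\section{An index estimate uniform in the dimension of the target}\label{sec4}

It remains to prove the estimate used in Proposition \ref{lowindex}. It says that a negative direction of the scalar problem gives almost $N$ negative directions for $J_\eps$. The loss depends neither on $N$ nor on $\eps$, and nothing is assumed about the dimension of the span of $U(M)$.

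\begin{cl}\label{index}
Let $U$ be a critical point of $J_\eps$ with $|U|<1$, and let $\alpha,\beta$ be its weights \eqref{weights}. If $0<\delta<1$ and $\lambda_k(\alpha,\beta)<1-\delta$, then
$$\ind(U)\geq(k+1)\Big(N-\frac{60n}\delta\Big).$$
\end{cl}

\begin{proof}
Choose a space $F\subset\mathcal C^\infty(M)$ of dimension $k+1$ on which $\int\alpha|d\varphi|^2\leq(1-\delta)\int\beta\varphi^2$. Give $F\otimes\R^N$ the Euclidean norm $\|V\|_\beta^2=\int\beta|V|^2$. Then
\begin{equation}\label{negative}
\int\alpha|dV|^2-\int\beta|V|^2\leq-\delta\|V\|_\beta^2\qquad\text{for all }V\in F\otimes\R^N .
\end{equation}
For such a $V$, set
$$h=\la U,V\ra,\qquad Z_V=V-hU .$$
The map $Z_V$ is $\mathcal C^1$ and depends linearly on $V$. We also introduce the functions
$$a=\Big|\sum_jU_j\,dV_j\Big|,\qquad b=\Big|\sum_jV_j\,dU_j\Big|,\qquad c=|h||dU|,\qquad e=\frac{|\la dU,dV\ra|}{|dU|},$$
with $e=0$ where $dU=0$. Let $s=a^2+b^2+c^2+e^2$. Then
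$$R(V)=\int\alpha s+\int\beta h^2$$
is a nonnegative quadratic form on $F\otimes\R^N$.

\medskip
\textbf{Step 1:} We prove that
\begin{equation}\label{hessian}
\tfrac1nJ_\eps''(U)(Z_V,Z_V)\leq-\delta\|V\|_\beta^2+4nR(V).
\end{equation}

We have $|dh|\leq a+b$, so $|d(hU)|\leq a+b+c$. Moreover
$$2|\la dV,d(hU)\ra|\leq2a(a+b)+2ce\leq3s.$$
It follows that
$$|dZ_V|^2\leq|dV|^2+6s,\qquad\frac{\la dU,dZ_V\ra^2}{|dU|^2+\eps}\leq(e+a+b+c)^2\leq4s .$$
For the terms without derivatives, $|Z_V|^2\geq|V|^2-2h^2$. Since $\la U,Z_V\ra=h(1-|U|^2)$, we also have
$$\frac2\eps\la U,Z_V\ra^2=2\beta h^2(1-|U|^2)\leq2\beta h^2 .$$
This is where the choice of $Z_V$ removes the factor $1/\eps$. Inserting these bounds in \eqref{second}, we find
$$\tfrac1nJ_\eps''(U)(Z_V,Z_V)\leq\int\alpha|dV|^2-\int\beta|V|^2+(4n-2)\int\alpha s+4\int\beta h^2 .$$
Together with \eqref{negative}, this gives \eqref{hessian}.

\medskip
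\textbf{Step 2:} We prove that the trace of $R$ is at most $15(k+1)$.

Let $\varphi\in F$ with $\int\beta\varphi^2=1$, so that $\int\alpha|d\varphi|^2\leq1$. Taking $Z=\varphi^2U$ in \eqref{first}, we get
$$\int\alpha\varphi^2|dU|^2\leq\int\beta\varphi^2+2\int\alpha|\varphi||d\varphi||dU|\leq3+\frac12\int\alpha\varphi^2|dU|^2 .$$
Hence $\int\alpha\varphi^2|dU|^2\leq6$.

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\R^N$. For $V=\varphi\,\mathbf e_j$ we have $h^2=\varphi^2U_j^2$ and
$$a^2=U_j^2|d\varphi|^2,\qquad b^2=\varphi^2|dU_j|^2,\qquad c^2=\varphi^2U_j^2|dU|^2,\qquad e^2\leq|d\varphi|^2\frac{|dU_j|^2}{|dU|^2},$$
the last bound being used only where $dU\neq0$. Summing over $j$ and using $|U|\leq1$,
$$\sum_{j=1}^NR(\varphi\,\mathbf e_j)\leq2\int\alpha|d\varphi|^2+2\int\alpha\varphi^2|dU|^2+\int\beta\varphi^2\leq15 .$$
Step 2 follows by summing over an orthonormal basis of $F$.

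\medskip
\textbf{Step 3:} We count the negative directions.

By Step 2, at most $60n(k+1)/\delta$ eigenvalues of $R$ are greater than or equal to $\frac\delta{4n}$. The eigenvectors of the other eigenvalues span a space of dimension at least $(k+1)(N-60n/\delta)$. By \eqref{hessian}, $J_\eps''(U)(Z_V,Z_V)<0$ for every nonzero $V$ in this space. In particular $V\mapsto Z_V$ is injective on it, and $J_\eps''(U)$ is negative definite on its image.
\end{proof}

\end{document}
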